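\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\CT}{CT}

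\title[Coalescence on networks and on the circle]
{Determinant formulas for coalescing particles\\
on arbitrary networks and on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coalescing particles obey a determinant formula once every merger is
made to release an invisible \emph{ghost}. \'Sniady and Urb\'an proved
this for acyclic graphs that satisfy two planarity conditions. We derive
their theorem from an identity that holds on every directed graph: in a
determinant of one-particle expectations, each ghost may subtract the
row function of the particle that absorbed it. As a result, acyclicity
and the second planarity condition can both be dropped, and the remaining
crossing condition is necessary as well as sufficient. On graphs with
cycles the formula describes merging branches of random spanning
forests and extends Fomin's identity. A twisted version gives the joint
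law of the coalescence pattern, the survivors, the ghosts and all winding
numbers for particles on a circle, including Brownian motions. Finally,
we characterize the finite networks whose coalescence probabilities are
linear combinations of Karlin--McGregor determinants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}

Let $n$ particles walk on a directed graph and merge when their
trajectories meet. \emph{On which graphs can the outcome be computed
from a determinant of one-particle transition probabilities?}

For particles that avoid each other, determinant formulas are known in
great generality. The Karlin--McGregor theorem~\cite{KM} covers the
line. The Lindstr\"om--Gessel--Viennot (LGV) lemma~\cite{Lin,GV85} gives
a signed identity on every acyclic graph, and the signs disappear under
Stembridge's crossing condition~\cite{Ste}. Fomin~\cite{Fom} allows
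cycles, and there are versions for the circle~\cite{HW,Ful,LW}.

For particles that merge, \'Sniady and Urb\'an~\cite{SU} introduced the
following device. At a merger one particle, the \emph{heir}, carries on,
while the other becomes a \emph{ghost} and continues without interacting.
They proved that the weight of a prescribed pattern of mergers, with
prescribed final positions of all heirs and ghosts, is an $n\times n$
determinant. Their theorem has three hypotheses. The graph is acyclic,
it has the crossing property, and it has the \emph{consecutive collision
property}, which forbids two particles to meet before those between them
have joined in. We remove the first and third hypotheses, give the signed
identity that survives without the second, and solve the problem on the
circle.

\subsection{The parent of a ghost}

Run $n$ independent walks until they are absorbed at targets
$z_1,\dots,z_n$, and inspect them one at a time, as in Wilson's
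algorithm~\cite{Wil}. Follow walk $i$ until it first hits the forest
built so far, and add the loop erasure of this initial part to the
forest. If it hits nothing, particle $i$ is an heir. Otherwise it is a
ghost, and the particle whose piece of the forest it hit is its
\emph{parent}, $\pa(i)$. On a spacetime graph there are no loops to
erase, and this is the usual coalescing system. In general it produces
the branches of a random spanning forest, with an independent ghost
released at each merger.

\subsection{Main results}

\subsubsection{The ghost identity}

\begin{theorem}[Informal version of Theorem~\ref{thm:identity}]
\label{thm:intro-identity}
On any directed graph, let $R_1,\dots,R_n$ be arbitrary functions from
the targets to row vectors of length $n$. Then
\[
 \det\bigl(\EE\,R_i(z_i)\bigr)_{i=1}^n
 =\EE\,\det\bigl(R_i(z_i)-R_{\pa(i)}(z_i)\bigr)_{i=1}^n ,
\]
where nothing is subtracted in the rows of heirs.
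\end{theorem}

\subsubsection{The coalescence formula}

Suppose that the targets are linearly ordered. A pattern is a division
of $1,\dots,n$ into consecutive blocks. The first index of a block is its
heir, and $h(g)$ denotes the heir in the block of a ghost~$g$. We write
$[\,\cdot\,]$ for the indicator of a statement and $p(x\to y)$ for the
probability that a walk from $x$ ends at $y$. Given final positions
$y_1,\dots,y_n$, increasing along the heirs, set
\begin{equation}\label{eq:staircase}
 a_{i,f}=\begin{cases}
  1&\text{if $f$ is an heir},\\
  [y_f\preceq y_{h(f)}]-[i<f]&\text{if $f$ is a ghost}.
 \end{cases}
\end{equation}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
On any directed graph with the crossing property, the probability of the
prescribed pattern and final positions is
\[
 \det\bigl(a_{i,f}\,p(x_i\to y_f)\bigr)_{i,f=1}^n .
\]
Conversely, the formula for pairs of particles implies the crossing
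property.
\end{theorem}

The matrix is the one found in~\cite{SU}. The theorem now applies, for
instance, to every directed graph drawn in a disc with the sources on one
boundary arc and the targets on the complementary arc.

\subsubsection{Example: a graph with a cycle}

From $x_1$ a walker steps to $x_2$ with probability $s$, and otherwise to
the target $y$. From $x_2$ it steps to $x_1$ with probability $t$, and
otherwise to the target $y'\succ y$. For a merger with the heir at $y$
and the ghost at $y'$, the formula gives
\[
 \det\begin{pmatrix}p(x_1\to y)&-p(x_1\to y')\\ p(x_2\to y)&0\end{pmatrix}
 =\frac{t(1-s)}{1-st}\cdot\frac{s(1-t)}{1-st}.
\]
The first factor is the probability of the forest $x_2\to x_1\to y$. The
second is the probability that a ghost released at $x_1$ ends at $y'$.

\subsubsection{The circle}

On a circle the crossing property fails, because particles can rotate
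without meeting. Lift the system from $\RR/L\ZZ$ to $\RR$, so that final
positions also record winding numbers. Extend the pattern periodically to
all of $\ZZ$, put $y_{f+n}=y_f+L$, and keep the
definition~\eqref{eq:staircase}.

\begin{theorem}[Informal version of Theorems~\ref{thm:circle}
and~\ref{thm:continuous}]
For coalescing nearest-neighbor walks or diffusions on a circle, the
probability, or density, of the prescribed pattern and lifted final
positions is
\[
 \frac1{2\pi}\int_0^{2\pi}
 \det\Bigl(\sum_{s\in\ZZ}e^{\mathrm{i}s\theta}\,a_{i,f+sn}\,
 p(x_i\to y_f+sL)\Bigr)_{i,f=1}^n\,d\theta ,
\]
where $p$ is the transition kernel of one lifted particle.
\end{theorem}

In both theorems the ghosts can be integrated out inside the determinant
(Corollary~\ref{cor:ghost-free}).

\subsubsection{The exact range of determinantal methods}

One may also drop the order on the targets. Borrowing a word
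from~\cite{GV89}, call a network \emph{nonpermutable} if any two systems
of vertex-disjoint paths, from the same set of sources to the same set of
targets, pair them in the same way. Each LGV determinant then counts a
single pairing.

\begin{theorem}[Informal version of Theorem~\ref{thm:range}]
The probabilities of all ghost-free coalescence outcomes on a finite
network are fixed linear combinations of minors of the one-particle
matrix if and only if the network is nonpermutable.
\end{theorem}

Moreover, on any state space with a vertex of degree at least three, the
one-particle kernel does not determine the coalescence probabilities of
time-dependent walks, even when windings are recorded
(Proposition~\ref{prop:spaces}).

\subsection{Relation to classical determinantal formulas}

If all the functions $R_i$ are equal, every ghost row in
Theorem~\ref{thm:intro-identity} vanishes. Only the configurations
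without mergers remain, and we recover Fomin's identity, or the LGV lemma
when the graph is acyclic. Our proof uses Fomin's exchange of tails along
a loop-erased path~\cite{Fom}. We apply it to the terms of a telescoping
sum, with a different rule for choosing the exchange point.

\subsection{Prior work}

\subsubsection{Coalescence on a line}
The construction of coalescing paths by a priority rule goes back to
Arratia~\cite{Arr}. Warren~\cite{War} found a determinant with a
staircase shift for the joint distribution function of coalescing
Brownian motions. Ghosts, the coefficients~\eqref{eq:staircase} and the
method of integrating out the ghosts all come from~\cite{SU}, which is
the closest earlier work. Applications appear in~\cite{Sni}.

\subsubsection{Spanning forests}
For undirected planar graphs, Kenyon and Wilson~\cite{KW11,KW09}
expressed the normalized probabilities of all boundary connection
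patterns as polynomials in the response matrix, and as Pfaffians for
tripartite pairings. They allow more general patterns than we do. Our
graphs need not be reversible or planar, and our formula includes the
ghosts.

\subsubsection{The circle}
Non-colliding particles on a circle were treated by Hobson and
Werner~\cite{HW}, Fulmek~\cite{Ful}, and Liechty and Wang~\cite{LW}. We
take from this literature the idea of marking the winding by a variable.
For coalescing particles, Coupier, Marckert and Tran~\cite{CMT} iterate
the non-colliding formula from one merger to the next. Povolotsky, Tribe
and Zaboronski~\cite{PTZa,PTZb} recently showed that the correlation
functions of the set of survivors are combinations of two Pfaffians.
Their results allow annihilation, which ours do not. They concern
unlabelled positions, and so do not record the pattern, the windings or
the ghosts.

\subsection{Scope of the method}

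Two restrictions remain. On the cylinder we allow directed cycles, but
not cycles that wind around it; this excludes no spacetime graph. For
nonpermutable networks without the crossing property we obtain a linear
combination of determinants, and only for the ghost-free law. We do not
know whether a single determinant always suffices there.

\subsection{Organization}

Section~\ref{sec:setup} defines the model and Section~\ref{sec:main}
states the first two theorems, which are proved in
Sections~\ref{sec:involution} and~\ref{sec:proof}.
Section~\ref{sec:circle} treats the circle, Section~\ref{sec:continuous}
passes to continuous time, and Section~\ref{sec:ghost-free} removes the
ghosts. Section~\ref{sec:range} contains the characterization results.

\section{Setup}\label{sec:setup}

\subsection{Networks}

\begin{definition}[Network]
A \emph{network} is a finite or countable directed graph, possibly with
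cycles and multiple edges, with a set $\Y$ of \emph{targets} that have no
outgoing edges and a list $x_1,\dots,x_n$ of \emph{sources}, not
necessarily distinct. The edges carry commuting indeterminates as
weights. The weight $w(P)$ of a walk is the product of its edge weights,
and $W(x\to y)$ is the total weight of all walks from $x$ to $y$.
\end{definition}

Each monomial is the weight of only finitely many tuples of walks from
the sources, so our sums are formal power series. The weights may be
specialized to any commutative ring when the sums are finite, and to
numbers when they converge absolutely. A \emph{Markov network} is a
finite network whose weights are transition probabilities, possibly zero,
such that the walk from any vertex reaches $\Y$ almost surely.

\subsection{Performances}

The \emph{loop erasure} $\LE(P)=(v_0,\dots,v_m)$ of a walk $P$ is the
self-avoiding path with the same ends that leaves each $v_b$, $b<m$, by
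the edge that $P$ takes at its last visit to $v_b$. After that visit,
$P$ never returns to $v_0,\dots,v_b$.

\begin{definition}[Performance]\label{def:performance}
A \emph{performance} is a tuple $\bP=(P_1,\dots,P_n)$, where $P_i$ is a
walk from $x_i$ to a target $z_i$. Its weight is
$w(\bP)=\prod_i w(P_i)$. Starting from $F_0=\varnothing$, define
\[
 \gamma_i=\LE\bigl(P_i^{(i-1)}\bigr),\qquad F_i=F_{i-1}\cup\gamma_i ,
\]
where $Q^{(l)}$ is the walk $Q$ stopped at its first vertex in $F_l$, or
all of $Q$ if it misses $F_l$. Let $o_l(Q)$ be the largest $j\le l$ such
that $\gamma_j$ contains that first vertex, with $o_l(Q)=\varnothing$ if
$Q$ misses $F_l$. The \emph{parent} of $i$ is $\pa(i)=o_{i-1}(P_i)$.
Particle $i$ is an \emph{heir} if $\pa(i)=\varnothing$, and a
\emph{ghost} otherwise.
\end{definition}

The path $\gamma_i$ meets $F_{i-1}$ at most in its last vertex. Hence
$F_n$ is a forest directed towards the targets. Let $\varphi(i)$ be the
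target at the end of the branch of $F_n$ from $x_i$. A ghost has the same
value of $\varphi$ as its parent, while an heir $i$ has
$\varphi(i)=z_i\notin F_{i-1}$. Thus the heirs are exactly the smallest
elements of the fibers of~$\varphi$.

On a Markov network the $P_i$ are independent random walks. By Wilson's
theorem~\cite{Wil}, $F_n$ has the law of the union of the branches from
$x_1,\dots,x_n$ in a random spanning forest rooted at $\Y$, chosen with
probability proportional to its weight. The part of $P_i$ after
$P_i^{(i-1)}$ is never consulted, so given the forest the ghosts are
independent walks from the merger points.

\subsection{The crossing property}

\begin{definition}[Crossing property]\label{def:crossing}
Let $\prec$ be a linear order on $\Y$. The network has the
\emph{crossing property} if, whenever $i<j$ and $y'\prec y$, each walk
from $x_i$ to $y$ shares a vertex with each walk from $x_j$ to $y'$.
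\end{definition}

Two branches of a forest that share a vertex end at the same target.
So under the crossing property $\varphi$ is weakly increasing, its fibers
are intervals, and the set of ghosts is
\[
 \G(\varphi)=\{g:\varphi(g-1)=\varphi(g)\}.
\]

\subsection{Final state and total weight}

A \emph{final state} consists of a set $\G\subseteq\{2,\dots,n\}$ and
targets $y_1,\dots,y_n$ that increase strictly along
$\Hs=\{1,\dots,n\}\setminus\G$. For $g\in\G$, let $h(g)$ be the largest
element of $\Hs$ below $g$. The \emph{total weight} $Z$ is the sum of
$w(\bP)$ over the performances whose set of ghosts is $\G$ and which have
$z_f=y_f$ for all $f$.

\subsection{Comparison with the acyclic model}\label{sec:comparison}

In~\cite{SU} a performance is a forest of particle trajectories together
with one path for each ghost $g$, issued from the first common vertex
$c_g$ of the trajectories of $g-1$ and $g$. Under the hypotheses made
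there, the particles passing through any vertex of the forest form an
interval~\cite[Proposition~2.11]{SU}. Hence $c_g$ is also the first
vertex at which the trajectory of $g$ meets one with a smaller index.
Let $P_g$ be the trajectory of $g$ up to $c_g$, followed by the ghost
path, and let $P_h$ be the whole trajectory of $h$ for $h\in\Hs$. This is
a weight-preserving bijection onto our performances with the same final
state, with inverse given by Definition~\ref{def:performance}. So the two
definitions of $Z$ agree.

Targets with outgoing edges are permitted in~\cite{SU}. To cover them,
join each such target to a new terminal vertex by an edge of weight~$1$.

\section{The main result and an overview of its proof}\label{sec:main}

\subsection{The ghost identity}

Let $R_1,\dots,R_n$ be functions from $\Y$ to row vectors of length $n$
over a commutative ring, and put $R_\varnothing=0$. For a performance
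$\bP$, let $N(\bP)$ be the $n\times n$ matrix whose $i$th row is
$(R_i-R_{\pa(i)})(z_i)$.

\begin{theorem}[Ghost identity]\label{thm:identity}
On every network,
\begin{equation}\label{eq:identity}
 \det\Bigl(\sum_{y\in\Y}W(x_i\to y)\,R_i(y)\Bigr)_{i=1}^n
 =\sum_{\bP}w(\bP)\det N(\bP).
\end{equation}
\end{theorem}

\subsection{The coalescence formula}

For a final state, define $a_{i,f}$ by~\eqref{eq:staircase}, with heirs
$\Hs$ and ghosts $\G$, and put $M_{i,f}=a_{i,f}\,W(x_i\to y_f)$.

\begin{theorem}[Coalescence formula]\label{thm:main}
If the network has the crossing property, then for every final state
\[
 Z=\det M .
\]
Conversely, if this holds for all final states of each two-particle
system $(x_i,x_j)$ with $i<j$, then the network has the crossing
property.
\end{theorem}

By Section~\ref{sec:comparison}, this contains~\cite[Theorem~3.2]{SU}.
That statement also allows two heirs at one position, when both sides
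vanish, and either value of the first bracket in~\eqref{eq:staircase}
when $y_f=y_{h(f)}$, which changes $M$ by a column operation.

\subsection{Overview of the proof}

We prove~\eqref{eq:identity} by revealing $\gamma_1,\dots,\gamma_n$ in
turn. Revealing $\gamma_l$ changes the rows of the later walks that hit
it, and an involution shows that the changes cancel. We then choose $R_i$
so that the left side of~\eqref{eq:identity} is $\det M$. Under the
crossing property, $\det N(\bP)$ turns out to be the indicator of the
prescribed final state.

\section{The sign-reversing involution}\label{sec:involution}

This section proves Theorem~\ref{thm:identity}.

\subsection{Revealing one piece of the forest}

For $0\le l\le n$, let $N_l$ be the matrix whose $i$th row is
\[
 (R_i-R_{\pa(i)})(z_i)\quad\text{if } i\le l,
 \qquad
 (R_i-R_{o_l(P_i)})(z_i)\quad\text{if } i>l .
\]
Then $N_n=N$. The rows of $N_0$ are $R_i(z_i)$, so by multilinearity
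$\sum_\bP w(\bP)\det N_0$ is the left side of~\eqref{eq:identity}. It
suffices to prove, for $1\le l\le n$, that
\begin{equation}\label{eq:step}
 \sum_{\bP}w(\bP)\,(\det N_l-\det N_{l-1})=0 .
\end{equation}

Fix $l$ and the walks $P_1,\dots,P_{l-1}$. For a walk $Q$ ending at a
target $z$, write
\[
 \overline Q=Q^{(l-1)},\qquad \rho(Q)=(R_l-R_{o_{l-1}(Q)})(z).
\]
The first $l$ rows of $N_l$ and $N_{l-1}$ agree, and row $l$ is
$\rho(P_l)$. For $i>l$ we have $o_l(P_i)=l$ if $\overline{P_i}$ meets
$\gamma_l$, and $o_l(P_i)=o_{l-1}(P_i)$ otherwise. Therefore
\begin{equation}\label{eq:row-change}
 \text{row $i$ of $N_l$}
 =\text{row $i$ of $N_{l-1}$}
 -\bigl[\,\overline{P_i}\text{ meets }\gamma_l\,\bigr]\,\rho(P_i).
\end{equation}
For $S\subseteq\{l+1,\dots,n\}$, let $N^S$ be $N_{l-1}$ with row $i$
replaced by $\rho(P_i)$ for each $i\in S$. Let $\Omega_S$ be the set of
tuples $(P_l,\dots,P_n)$ in which $\overline{P_i}$ meets $\gamma_l$ for
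each $i\in S$. By multilinearity,
\[
 \det N_l-\det N_{l-1}
 =\sum_{S\ne\varnothing}(-1)^{|S|}\,
 [(P_l,\dots,P_n)\in\Omega_S]\,\det N^S .
\]
So~\eqref{eq:step}, and with it Theorem~\ref{thm:identity}, follows from
the next lemma.

\subsection{Segment swap}

\begin{lemma}[Cancellation]\label{lem:swap}
For each nonempty $S$ we have $\sum_{\Omega_S}w(\bP)\det N^S=0$.
\end{lemma}

\begin{proof}
\emph{Where to cut.} Write $\gamma_l=(v_0,\dots,v_m)$. For $j\in S$, let
$d_j$ be the least index $b$ such that $\overline{P_j}$ visits $v_b$. Let
$d=\max_{j\in S}d_j$, and let $i$ be the least element of $S$ with
$d_i=d$.

Cut $P_l=AB$ one step after the last visit of $\overline{P_l}$ to
$v_{d-1}$; if $d=0$, let $A$ have length zero. Cut $P_i=CB'$ at its first
visit to $v_d$. Both $A$ and $C$ end at $v_d$, and neither meets
$F_{l-1}$ before its last vertex. Replace the pair $(P_l,P_i)$ by
$(AB',CB)$. This preserves the weight.

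\emph{The swap is an involution.} The walk $\overline B$ avoids
$v_0,\dots,v_{d-1}$ by the definition of loop erasure. So do $C$ and
$\overline{B'}$, by the definition of $d_i$. The last visits of
$\overline{AB'}=A\overline{B'}$ to these vertices are therefore the same
as those of $A\overline B$. Consequently the new path $\gamma_l$ again
begins with $v_0,\dots,v_d$.

Since $d_j\le d$ for all $j\in S$, the numbers $d_j$ with $j\ne i$ are
unchanged. The walk $\overline{CB}=C\overline B$ avoids
$v_0,\dots,v_{d-1}$ and first visits $v_d$ at the end of $C$, so $d_i$ is
unchanged too. Thus the new tuple lies in $\Omega_S$ and has the same
$d$, $i$, $A$ and $C$. A second swap restores the original tuple.

\emph{The swap reverses the sign.} Prefixing $A$ or $C$ to a walk from
$v_d$ changes neither its endpoint nor its first vertex in $F_{l-1}$. So
rows $l$ and $i$ of $N^S$ are $\rho(B)$ and $\rho(B')$, and the swap
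exchanges them. Each other row depends only on its own walk and on
$P_1,\dots,P_{l-1}$. Hence $\det N^S$ changes sign. At a fixed point
$B=B'$, so two rows coincide and the determinant is zero.
\end{proof}

\section{Proof of the coalescence formula}\label{sec:proof}

\subsection{Rigidity}

The following lemma plays the part of the assignment rigidity lemma
of~\cite{SU}, where a betweenness condition of the same kind appears. We
state it for infinite sets so that it also applies on the circle. Call a
bijection $q$ of a set $\K\subseteq\ZZ$ \emph{balanced} if, for every
integer $c$, the sets $\{f:f<c\le q(f)\}$ and $\{f:q(f)<c\le f\}$ have
the same finite size. Every permutation of a finite set is balanced.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $\Hs\subseteq\K\subseteq\ZZ$, and suppose that below each
$g\in\K\setminus\Hs$ there is a largest element $h(g)$ of $\Hs$. Let $q$
be a balanced bijection of $\K$ that is increasing on $\Hs$. Suppose that
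each $g\in\K\setminus\Hs$ satisfies
\begin{equation}\label{eq:between}
 g\le q(g)<q(h(g))\qquad\text{or}\qquad q(h(g))<q(g)<g .
\end{equation}
Then $\K=\Hs$ and $q$ is the identity.
\end{lemma}

\begin{proof}
Suppose that $q(h)>h$ for some $h\in\Hs$, and put $c=h+1$. Every
$h'\in\Hs$ with $h'\ge h$ has $q(h')\ge c$. Every $g\in\K\setminus\Hs$
with $g\ge c$ has $h(g)\ge h$, so $q(g)\ge\min\{g,q(h(g))\}\ge c$. Thus
$h<c\le q(h)$, while no $f$ has $q(f)<c\le f$. This contradicts balance.

Suppose that $q(h)<h$, and put $c=h$. Every $h'\in\Hs$ with $h'\le h$ has
$q(h')<c$. Every $g\in\K\setminus\Hs$ with $g<c$ has
$q(g)<\max\{g,q(h(g))\}<c$. This again contradicts balance.

So $q$ fixes $\Hs$ pointwise, and~\eqref{eq:between} reduces to
$h(g)<q(g)<g$. If $\K\ne\Hs$, we can choose $g\in\K\setminus\Hs$ to be
the successor of $h(g)$ in $\K$, and then no value is available for
$q(g)$.
\end{proof}

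\subsection{The determinant of one performance}

Fix a final state and let
\begin{equation}\label{eq:rows}
 R_i(y)=\bigl(a_{i,f}\,[y=y_f]\bigr)_{f=1}^n .
\end{equation}

\begin{proposition}\label{prop:evaluation}
Under the crossing property, every performance satisfies
\[
 \det N(\bP)=[\,\G(\varphi)=\G\text{ and }z_f=y_f\text{ for all }f\,].
\]
\end{proposition}

\begin{proof}
Write $\G'=\G(\varphi)$ for the ghosts of the performance and $\K$ for
its heirs.

\emph{Ghost rows.} For $i\in\G'$, the entry in column $f$ is
\begin{equation}\label{eq:ghost-row}
 (a_{i,f}-a_{\pa(i),f})\,[z_i=y_f]
 =[f\in\G]\,[\pa(i)<f\le i]\,[z_i=y_f].
\end{equation}
As $\varphi$ is constant from $\pa(i)$ to $i$, this entry vanishes unless
$f\in\G\cap\G'$. So $|\G'|$ rows are supported on $|\G\cap\G'|$ columns,
and $\det N=0$ unless $\G'\subseteq\G$.

Assume that $\G'\subseteq\G$, so that $\Hs\subseteq\K$. The ghost rows
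vanish on the columns in $\K$, and the $\G'\times\G'$ block is lower
triangular. Hence
\begin{equation}\label{eq:factor}
 \det N=\prod_{g\in\G'}[z_g=y_g]\cdot
 \det\bigl(a_{i,f}[z_i=y_f]\bigr)_{i,f\in\K}.
\end{equation}

\emph{Heir rows.} A nonzero term in the Leibniz expansion of the last
determinant comes from a permutation $q$ of $\K$ with $z_{q(f)}=y_f$ and
$a_{q(f),f}\ne0$ for all $f\in\K$. The positions $z_i=\varphi(i)$
increase strictly along $\K$. So the $y_f$ with $f\in\K$ are distinct,
and $q(f)<q(f')$ exactly when $y_f\prec y_{f'}$. In particular $q$ is
increasing on~$\Hs$.

Let $g\in\K\setminus\Hs$. If $y_g\prec y_{h(g)}$, then $q(g)<q(h(g))$,
and $a_{q(g),g}\ne0$ forces $q(g)\ge g$. If $y_g\succ y_{h(g)}$, then
$q(g)>q(h(g))$, and $a_{q(g),g}\ne0$ forces $q(g)<g$. This
is~\eqref{eq:between}, so Lemma~\ref{lem:rigidity} gives $\K=\Hs$ and
$q=\mathrm{id}$. The last determinant in~\eqref{eq:factor} therefore
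equals $[\K=\Hs]\prod_{h\in\Hs}[z_h=y_h]$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the choice~\eqref{eq:rows}, the left side of~\eqref{eq:identity} is
$\det M$, and the right side is $Z$ by Proposition~\ref{prop:evaluation}.

For the converse, take two sources $x_i,x_j$ with $i<j$, and the final
state with no ghost and with targets $y'\prec y$. The two row functions
are equal, so Theorem~\ref{thm:identity} gives $\det M=Z-Z'$. Here $Z'$
is the total weight of the performances with no ghost in which $x_i$ goes
to $y$ and $x_j$ goes to $y'$. If $Z=\det M$, there are no such
performances. In particular there are no disjoint walks with these ends.
\end{proof}

\section{Coalescence on the circle}\label{sec:circle}

\subsection{Periodic networks}

We describe a graph on a cylinder through its lift to a strip.

\begin{definition}[Periodic network]
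A \emph{periodic network} is a network with an automorphism $\tau$ that
preserves $\Y$, and with one indeterminate weight for each orbit of
edges, such that
\begin{equation}\label{eq:no-winding}
 \text{no walk leads from a vertex $v$ to $\tau^sv$ with $s\ne0$.}
\end{equation}
Extend the sources by $x_{i+n}=\tau x_i$. The periodic network has the
\emph{crossing property} if $\Y$ has a $\tau$-invariant linear order with
$y\prec\tau y$ for which Definition~\ref{def:crossing} holds for all
integers $i<j$.
\end{definition}

Walks of length zero are included in~\eqref{eq:no-winding}, so $\tau$
acts freely. For example, take the vertices $(x,t)\in\ZZ\times\{0,\dots,T\}$
with $x+t$ even, steps to $(x\pm1,t+1)$, targets at time $T$, and
$\tau(x,t)=(x+L,t)$ with $L$ even. With sources
$x_1\le\dots\le x_n<x_1+L$ at time zero, this describes simple random
walks on a ring, with arbitrary dependence on place and time.

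Definition~\ref{def:performance} changes as follows. Put
$\gamma_{j+sn}=\tau^s\gamma_j$ and $z_{j+sn}=\tau^sz_j$, and let $F_l$ be
the union of all translates of $\gamma_1,\dots,\gamma_l$. If $v$ is the
first vertex of $Q$ in $F_l$, put $o_l(Q)=j+sn$, where $j\le l$ is
largest such that $v$ lies on some translate $\tau^s\gamma_j$. The
exponent $s$ is unique, because by~\eqref{eq:no-winding} a walk visits at
most one vertex of each orbit. Extend parents by $\pa(i+n)=\pa(i)+n$.

Again $F_n$ is a forest. It defines $\varphi\colon\ZZ\to\Y$ with
$\varphi(i+n)=\tau\varphi(i)$. Under the crossing property, and with
residues modulo $n$ taken in $\{1,\dots,n\}$, the arguments of
Section~\ref{sec:setup} give:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $\varphi$ is weakly increasing;
\item\label{O2} each fiber of $\varphi$ contains exactly one heir $i$,
 and $z_i=\varphi(i)$;
\item\label{O3} the parent of a ghost lies in the same fiber and has a
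 smaller residue.
\end{enumerate}

\subsection{The theorem}

A \emph{periodic final state} consists of a set $\G=\G+n\subseteq\ZZ$
with $1\notin\G$, and targets $(y_f)_{f\in\ZZ}$ with $y_{f+n}=\tau y_f$
that increase strictly along $\Hs=\ZZ\setminus\G$. The condition
$1\notin\G$ only says where the numbering starts: since
$\varphi(i+n)\ne\varphi(i)$, every pattern has a block boundary, and we
start at one. Let $Z$ be the total weight of the performances with
$\G(\varphi)=\G$ and $z_f=y_f$ for all $f$. Define $a_{i,f}$ for
$i,f\in\ZZ$ by~\eqref{eq:staircase}, and put
\begin{equation}\label{eq:twisted}
 M(\zeta)_{i,f}=\sum_{s\in\ZZ}\zeta^s\,a_{i,f+sn}\,W(x_i\to\tau^sy_f),
 \qquad 1\le i,f\le n .
\end{equation}
Write $\CT$ for the coefficient of $\zeta^0$.

\begin{theorem}[Coalescence formula on the circle]\label{thm:circle}
On a periodic network with the crossing property, every periodic final
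state satisfies
\[
 Z=\CT\det M(\zeta).
\]
\end{theorem}

We use the row functions
\begin{equation}\label{eq:periodic-rows}
 R_i(y)=\Bigl(\sum_{s\in\ZZ}\zeta^s\,a_{i,f+sn}\,[y=y_{f+sn}]\Bigr)_{f=1}^n,
 \qquad i\in\ZZ .
\end{equation}
Since $a_{i+n,f+n}=a_{i,f}$, they satisfy
\begin{equation}\label{eq:equivariance}
 R_{i+n}(\tau y)=\zeta R_i(y).
\end{equation}
For these rows the left side of~\eqref{eq:identity} is $\det M(\zeta)$,
so the theorem follows from the next two propositions.

\subsection{The twisted ghost identity}

\begin{proposition}\label{prop:periodic-identity}
Identity~\eqref{eq:identity} holds on every periodic network, for all
row functions $(R_i)_{i\in\ZZ}$ satisfying~\eqref{eq:equivariance}.
\end{proposition}

\begin{proof}
We follow Section~\ref{sec:involution}, with the same definitions of
$N_l$, $\overline Q$ and $\rho$. Let $j>l$, and suppose that
$\overline{P_j}$ meets a translate of $\gamma_l$. If the first one it
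meets is $\tau^{r_j}\gamma_l$, then $o_l(P_j)=l+r_jn$.
By~\eqref{eq:equivariance}, the vector subtracted
in~\eqref{eq:row-change} becomes
\[
 (R_{l+r_jn}-R_{o_{l-1}(P_j)})(z_j)=\zeta^{r_j}\rho(\tau^{-r_j}P_j).
\]
Use these vectors as the rows $j\in S$ of $N^S$, and let $\Omega_S$
require that each $\overline{P_j}$, $j\in S$, meet a translate of
$\gamma_l$. It remains to prove Lemma~\ref{lem:swap} in this setting.

Let $d_j$ be the least $b$ such that $\overline{P_j}$ visits a translate
of $v_b$, say $\tau^rv_{d_j}$. We claim that $r=r_j$. The first vertex of
$\overline{P_j}$ on a translate of $\gamma_l$ is $\tau^{r_j}v_b$ for some
$b\ge d_j$. One can walk from $\tau^{r_j}v_{d_j}$ to this vertex along
$\tau^{r_j}\gamma_l$, and then to $\tau^rv_{d_j}$ along $P_j$. Now
\eqref{eq:no-winding} proves the claim.

Choose $d$ and $i$ as before. Cut $P_l=AB$ as before, and cut
$\tau^{-r_i}P_i=CB'$ at its first visit to $v_d$. Replace $(P_l,P_i)$ by
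$(AB',\tau^{r_i}(CB))$. The walks $C$ and $\overline{B'}$ avoid all
translates of $v_0,\dots,v_{d-1}$ by the definition of $d_i$. So does
$\overline B$, since it avoids these vertices and $P_l$ visits only one
vertex of each orbit.

As in Lemma~\ref{lem:swap}, the swap therefore preserves
$v_0,\dots,v_d$, all the $d_j$, and both cuts, so it is a
weight-preserving involution. It also preserves the translate of
$v_{d_j}$ visited by $\overline{P_j}$, and hence, by the claim, every
$r_j$. Rows $l$ and $i$ of $N^S$ change from
$\rho(B),\zeta^{r_i}\rho(B')$ to $\rho(B'),\zeta^{r_i}\rho(B)$, and the
other rows stay the same. So $\det N^S$ changes sign, and it vanishes at
fixed points.
\end{proof}

\subsection{The constant term}

\begin{proposition}\label{prop:periodic-evaluation}
Let $\varphi$, $\pa$ and $z$ be any periodic data
satisfying~\ref{O1}--\ref{O3}, and form $N$ from the
rows~\eqref{eq:periodic-rows}. Then
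\[
 \CT\det N=[\,\G(\varphi)=\G\text{ and }z_f=y_f\text{ for all }f\,].
\]
\end{proposition}

\begin{proof}
Let $\G'=\G(\varphi)$ and $\K=\ZZ\setminus\G'$.

\emph{Ghost rows.} By~\ref{O1} and~\ref{O2}, the number of ghosts among
$1,\dots,n$ is $|\G'\cap[1,n]|$. For a ghost $i$, the difference
$a_{i,f+sn}-a_{\pa(i),f+sn}$ vanishes unless $f\in\G$ and
\[
 \min\{i,\pa(i)\}<f+sn\le\max\{i,\pa(i)\}.
\]
By~\ref{O1} and~\ref{O3}, this inequality implies $f\in\G'$. Counting
rows and columns as before, we get $\det N=0$ unless $\G'\subseteq\G$.

Assume that $\G'\subseteq\G$. Then $1\notin\G'$, so $[1,n]$ is a union of
fibers. Within it the parents are smaller than their ghosts, so the heirs
are the elements of $\K$ and the ghost rows are given
by~\eqref{eq:ghost-row}. Hence $\det N$ is the product of the indicators
$[z_g=y_g]$, $g\in\G'\cap[1,n]$, and the principal minor of $N$ on
$\K_0=\K\cap[1,n]$.

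\emph{Heir rows.} A nonzero term of this minor is specified by a
permutation $\pi$ of $\K_0$ and integers $s_f$ such that
$z_{\pi(f)}=y_{f+s_fn}$ and $a_{\pi(f),f+s_fn}\ne0$. Its degree in
$\zeta$ is $\sum_fs_f$. Define a bijection of $\K$ by
\[
 q(f+tn)=\pi(f)+(t-s_f)n,\qquad f\in\K_0,\ t\in\ZZ .
\]
Then $z_{q(f)}=y_f$ and $a_{q(f),f}\ne0$ for all $f\in\K$. Exactly as in
Proposition~\ref{prop:evaluation}, $q$ is increasing on $\Hs$ and
satisfies~\eqref{eq:between}. For each integer $c$, counting one residue
class at a time gives
\begin{multline*}
 \#\{f:f<c\le q(f)\}-\#\{f:q(f)<c\le f\}\\
 =\sum_{f\in\K_0}\Bigl(\Bigl\lceil\frac{c-f}{n}\Bigr\rceil
 -\Bigl\lceil\frac{c-q(f)}{n}\Bigr\rceil\Bigr)
 =-\sum_{f\in\K_0}s_f .
\end{multline*}
So $q$ is balanced for every term of degree zero. By
Lemma~\ref{lem:rigidity}, such a term has $\K=\Hs$ and $q=\mathrm{id}$.
The constant term of the minor is therefore
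$[\K=\Hs]\prod_{h\in\K_0}[z_h=y_h]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:circle}.

\section{Continuous processes}\label{sec:continuous}

\subsection{The coalescing system}

Let $X$ be a Markov process on $\RR$ with continuous paths, or a
continuous-time chain on $\ZZ$ with jumps $\pm1$. Assume that its
transition law is invariant under translation by $L>0$, and that
independent copies of it are jointly strong Markov. Fix $T>0$, and assume
that $X(T)$ has a density $p(x\to y)$ with respect to $\nu$, which is
Lebesgue or counting measure. Brownian motion is an example.

Start independent copies at $x_1\le\dots\le x_n<x_1+L$, and put
$X_{i+n}=X_i+L$. Let $\sigma_1=\infty$. For $1<i\le n$, let $\sigma_i$ be
the first time $t\le T$ at which
\[
 X_i(t)=X_{j+sn}(t)\quad
 \text{for some $s\in\ZZ$ and some $1\le j<i$ with $t\le\sigma_j$},
\]
with $\sigma_i=\infty$ if there is none. These are stopping times. If
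$\sigma_i\le T$, then $i$ is a ghost, and $\pa(i)=j+sn$ with $j$ as large
as possible. Put $z_i=X_i(T)$, and extend everything periodically.

The coalesced trajectory of $i$ follows $X_i$ until $\sigma_i$ and the
coalesced trajectory of $\pa(i)$ afterwards. Let $\varphi(i)$ be its
final position. At time $t$ each coalesced trajectory is following some
$X_j$ with $\sigma_j>t$, and no two such $X_j$ are at the same place.
Thus coalesced trajectories stay together once they meet. Almost surely
they cannot change order without meeting, so~\ref{O1}--\ref{O3} hold with
$\tau y=y+L$.

\subsection{The continuous-time formula}

Fix $\G=\G+n$ with $1\notin\G$. The \emph{chamber} is the set of
$(y_1,\dots,y_n)$ that define a periodic final state. Define $M(\zeta)$
by~\eqref{eq:twisted} with $p$ in place of $W$. From now on $\CT$ means
the average over $|\zeta|=1$.

\begin{theorem}\label{thm:continuous}
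For every measurable subset $E$ of the chamber,
\[
 \PP\bigl(\G(\varphi)=\G,\ (z_1,\dots,z_n)\in E\bigr)
 =\int_E\CT\det M(\zeta)\,d\nu^{\otimes n}.
\]
\end{theorem}

\begin{proof}
\emph{The ghost identity.} Let $|\zeta|=1$, and let the $R_i$ be bounded
measurable functions satisfying~\eqref{eq:equivariance}. We claim that
\begin{equation}\label{eq:continuous-identity}
 \det\bigl(\EE R_i(z_i)\bigr)_{i=1}^n=\EE\det N .
\end{equation}
By independence, the left side is $\EE\det(R_i(z_i))_i$. Pass from this
matrix to $N$ by modifying the ghost rows one at a time, in increasing
order of $\sigma_i$, and in decreasing order of $i$ in case of ties.

Suppose that $\pa(i)=j+sn$ with $1\le j<i$. As $\sigma_j\ge\sigma_i$, row
$j$ is still $R_j(z_j)$ when row $i$ is modified. The modification
subtracts the determinant of the current matrix with row $i$ replaced by
$R_{j+sn}(z_i)=\zeta^sR_j(z_i-sL)$. Condition on the past at time
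$\sigma_i$. This determines $j$, $s$, and all earlier modifications. By
the strong Markov property, $z_1,\dots,z_n$ are conditionally
independent, and $z_j$ and $z_i-sL$ have the same conditional law. The
subtracted determinant is antisymmetric in these two variables, so its
mean is zero. Summing over $i$ proves~\eqref{eq:continuous-identity}.

\emph{Boxes.} Let $E=J_1\times\dots\times J_n$ lie in the chamber. On
$\ZZ$ take it to be a single point. On $\RR$ take intervals $J_f$ of
length less than $L$ whose images on the circle are pairwise disjoint.
The coefficients $a_{i,f}$ are constant on $E$. Use the
rows~\eqref{eq:periodic-rows} with $[y\in J_f+sL]$ in place of
$[y=y_{f+sn}]$. By linearity in each column, the left side
of~\eqref{eq:continuous-identity} is
$\int_E\det M(\zeta)\,d\nu^{\otimes n}$.

On the right side, $\CT\det N=[\G(\varphi)=\G,\ z\in E]$. On $\ZZ$ this
is Proposition~\ref{prop:periodic-evaluation}. On $\RR$ both expressions
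vanish unless each $J_f$ contains, modulo $L$, exactly one of
$z_1,\dots,z_n$. In that case let $y_f\in J_f$ be this point, and apply
the proposition to the final state $(\G,y)$.

Averaging~\eqref{eq:continuous-identity} over $\zeta$ proves the theorem
for such boxes. Their sub-boxes are of the same kind, and countably many
of them cover the chamber up to a set that is null for both sides.
\end{proof}

\section{Integrating out the ghosts}\label{sec:ghost-free}

\subsection{The ghost-free formulas}

Let $\Phi_i(y)$ be the probability that a single particle from $x_i$ ends
at a position $\preceq y$.

\begin{corollary}\label{cor:ghost-free}
Fix a pattern $\G$ and increasing heir positions $(y_h)_{h\in\Hs}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On a Markov network with the crossing property, the probability
that the branches of the random spanning forest have this pattern and
these roots is $\det\widetilde M$, where for $h\in\Hs$ and $g\in\G$
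\[
 \widetilde M_{i,h}=W(x_i\to y_h),\qquad
 \widetilde M_{i,g}=\Phi_i(y_{h(g)})-[i<g].
\]
\item In the setting of Section~\ref{sec:continuous}, suppose that
$\EE|X_i(T)|<\infty$ for each $i$. On the event $\G(\varphi)=\G$, the
lifted heir positions have density $\CT\det\widetilde M(\zeta)$, where
\begin{align*}
 \widetilde M(\zeta)_{i,h}&=\sum_{s\in\ZZ}\zeta^s\,p(x_i\to y_h+sL),\\
 \widetilde M(\zeta)_{i,g}&=\sum_{s\in\ZZ}\zeta^s
   \bigl(\Phi_i(y_{h(g)}+sL)-[i<g+sn]\bigr).
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
The position $y_g$ of a ghost occurs only in column $g$, so we may sum or
integrate that column over $y_g$. In~(b),
\[
 \int a_{i,g+sn}\,p(x_i\to y_g+sL)\,d\nu(y_g)
 =\Phi_i(y_{h(g)}+sL)-[i<g+sn].
\]
The integrand has constant sign, and for large $|s|$ the right side is,
up to sign, a tail probability of $X_i(T)$. These are summable by the
moment assumption, which justifies the interchanges. Part~(a) is the same
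computation with $s=0$ only.
\end{proof}

\subsection{Example}

\begin{example}[Two Brownian motions on a circle]
Take $n=2$ and $\G=2\ZZ$, so that the particles merge by closing the arc
from $x_1$ to $x_2$. The lifted survivor has density
\begin{multline*}
 \sum_{s\in\ZZ}\Bigl(p(x_1\to y-sL)\bigl(\Phi_2(y+sL)-[s\ge1]\bigr)\\
 -p(x_2\to y-sL)\bigl(\Phi_1(y+sL)-[s\ge0]\bigr)\Bigr).
\end{multline*}
With $V=X_2(T)-X_1(T)$, its integral over $y$ is
\[
 2\sum_{s\ge0}\PP(V\le-2sL)-2\sum_{s\ge1}\PP(V\ge2sL).
\]
This is the classical reflection series for the probability that
$X_2-X_1$ leaves $(0,L)$ through $0$ by time~$T$.
\end{example}

\section{The range of determinantal methods}\label{sec:range}

\subsection{Nonpermutable networks}

Consider a finite network with distinct sources in which every vertex has
a walk to $\Y$. No order on $\Y$ is assumed. For
$I\subseteq\{1,\dots,n\}$ and $J\subseteq\Y$ of equal size, a
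\emph{linkage} from $I$ to $J$ is a system of vertex-disjoint paths from
$(x_i)_{i\in I}$ onto $J$. The network is \emph{nonpermutable} if, for
all $I$ and $J$, any two such linkages induce the same bijection
$I\to J$. Let $W_{I,J}=(W(x_i\to y))_{i\in I,\,y\in J}$, and let the
empty determinant be~$1$.

\begin{theorem}\label{thm:range}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The network is nonpermutable.
\item For every $f\colon\{1,\dots,n\}\to\Y$ there are constants $c_{I,J}$
such that
\[
 \PP(\varphi=f)=\sum_{I,J}c_{I,J}\det W_{I,J}
\]
for all weights that make the network Markov.
\end{enumerate}
\end{theorem}

Call $f$ \emph{realizable} if some spanning forest rooted at $\Y$ joins
each $x_i$ to $f(i)$. Let $\Delta(f)$ be the vector with coordinates
$\Delta_{I,J}(f)=\det([f(i)=y])_{i\in I,\,y\in J}$. Apply
Theorem~\ref{thm:identity} to the sources in $I$, with all row functions
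equal to $z\mapsto([z=y])_{y\in J}$. Together with Wilson's theorem this
gives Fomin's identity in the form
\[
 \det W_{I,J}=\sum_f\PP(\varphi=f)\,\Delta_{I,J}(f).
\]
The map $\varphi$ is always realizable, and weights in $\{0,1\}$ can make
it equal to any given realizable map. So~(b) holds if and only if
\begin{equation}\label{eq:independent}
 \text{the vectors $\Delta(f)$, for $f$ realizable, are linearly
 independent.}
\end{equation}

\subsection{Nonpermutability implies independence}

Assume~(a). We first show that \emph{a realizable map is determined by
the sizes of its fibers}. (Families of maps indexed by fiber sizes are
studied in~\cite{LS} as tope fields.) Suppose that $f\ne f'$ have the
same fiber sizes. Draw an arrow $f(i)\to f'(i)$ for each $i$ at which
they differ. In-degrees equal out-degrees, so the arrows contain a simple
directed cycle. On the indices $i$ of this cycle, $f$ and $f'$ are
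different bijections onto the same set. Branches with distinct roots are
disjoint, so this contradicts~(a).

We prove~\eqref{eq:independent} by induction on $n$, the case $n=0$ being
trivial. Suppose that $\sum_fc_f\Delta(f)=0$, with nonempty support
$\Sigma$. The coordinates with $i\notin I$ give a relation for the
network without source $i$, and this relation is trivial by induction.
Hence
\begin{equation}\label{eq:neighbor}
 \text{for each $f\in\Sigma$ and each $i$, some $f'\in\Sigma$ differs
 from $f$ exactly at $i$.}
\end{equation}
No $f\in\Sigma$ is injective, since then the coordinate with
$I=\{1,\dots,n\}$ and $J=f(I)$ would be nonzero for $f$ and zero for
every other realizable map.

Choose $f_0\in\Sigma$ whose image $J$ is as large as possible, a target
$u_0$ with at least two preimages, and one such preimage $i_0$.
By~\eqref{eq:neighbor}, we can move $i_0$ to a target $u_1\ne u_0$ and
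obtain $f_1\in\Sigma$. The image of $f_1$ contains $J$, so it equals $J$.
Thus $u_1$ has a second preimage $i_1\ne i_0$. Move $i_1$ to a target
$u_2\ne u_1$, and continue in this way.

The fiber sizes of $f_t$ are those of $f_0$ with one unit moved from
$u_0$ to $u_t$. Choose $s<t$ with $u_s=u_t$ and $t-s$ minimal. Then
$f_s=f_t$, as their fiber sizes agree. But $i_s$ moves from $u_s$ to
$u_{s+1}$, and the only index that leaves $u_{s+1}$ between $f_{s+1}$ and
$f_t$ is $i_{s+1}\ne i_s$. So $f_t(i_s)\ne f_s(i_s)$, a contradiction.

\subsection{Independence implies nonpermutability}

Suppose that (a) fails. Choose linkages $A$ and $B$ from $I$ to $J$ with
different bijections $\alpha$ and $\beta$. Take $|I|$ minimal and,
subject to this, take the union $U=A\cup B$ to have as few edges as
possible. Then $\alpha(i)\ne\beta(i)$ for all $i\in I$.

\medskip\noindent\textbf{Step 1: $U$ contains no third linkage from $I$
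to $J$.} Let $C$ be a linkage from $I$ to $J$ in $U$. Its bijection
differs from $\alpha$ or from $\beta$, say from $\alpha$. By minimality
$A\cup C=U$, so $C$ contains all edges of $B\setminus A$. An edge common
to $A$ and $B$ is the only edge of $U$ leaving its tail. Following each
path of $B$ from its source, we conclude that $C=B$.

\medskip\noindent\textbf{Step 2: the shape of $U$.} Contract the edges
common to $A$ and $B$. Each is the only edge out of its tail and the only
edge into its head, so Step~1 remains true. We claim that $A$ and $B$ now
meet only at their sources and targets.

We use the standard encoding of linkages by matchings~\cite{IP}. Form a
bipartite graph with a left copy of each non-target of $U$, and a right
copy of each vertex of $U$ other than the sources in $I$. For each edge
$u\to v$, join the left copy of $u$ to the right copy of $v$. Also join
the two copies of each inner vertex. A perfect matching is then a linkage
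together with disjoint directed cycles that avoid it. A cycle avoiding
one of $A,B$ would consist of edges of the other, which is impossible.
So there are exactly two perfect matchings, and their symmetric
difference is a single alternating cycle.

If an inner vertex lay on both linkages, its two copies would lie on this
cycle, and the edge joining them would be a chord. Deleting the ends of
the chord leaves two paths, each with an even number of vertices. This
yields a third perfect matching, and the contradiction proves the claim.

Undo the contractions. The two paths from $x_i$ run together up to a
vertex $v_i$, and after that the paths of $A$ and $B$ meet only along
common final segments. Hence $U$ is acyclic, the $v_i$ are its only
vertices with two outgoing edges, and no $v_i$ can be reached from
another.

\medskip\noindent\textbf{Step 3: a linear relation.} Give each vertex
outside $U\cup\Y$ one outgoing edge, along a shortest path to $U\cup\Y$.
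For $S\subseteq I$, keep at $v_i$ only the edge of $B$ if $i\in S$, and
only the edge of $A$ otherwise. With the other edges of $U$ this gives a
spanning forest, and hence a realizable map $f_S$. These maps are
distinct. The branch of any source either has a root independent of $S$,
or passes through one vertex $v_i$, independent of $S$, and ends at
$\beta(i)$ or $\alpha(i)$ according to whether $i\in S$.

We claim that $\sum_S(-1)^{|S|}\Delta_{I',J'}(f_S)=0$ for all $I'$ and
$J'$. If two sources in $I'$ pass through the same $v_i$, every term has
two equal rows. If no source in $I'$ passes through some $v_i$, the terms
cancel in pairs. Otherwise, by multilinearity, the sum is a single
determinant that contains the rows
\[
 \bigl([\alpha(i)=y]-[\beta(i)=y]\bigr)_{y\in J'},\qquad i\in I,
\]
and these rows add up to zero. So~\eqref{eq:independent} fails, which
completes the proof of Theorem~\ref{thm:range}.\qed

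\subsection{State spaces}

The circle escapes Theorem~\ref{thm:range} because its formula uses
windings as extra data. Such data do not help on other state spaces.

Let $\Gamma$ be a finite connected simple graph. A \emph{schedule} is a
finite sequence of steps. Each step names one site, and a particle there
stays or moves to a neighbor with prescribed probabilities. The
\emph{one-particle data} of a schedule give, for each starting site, the
joint law of the final site and the homotopy class of the route.

\begin{proposition}\label{prop:spaces}
The one-particle data determine the joint law of the final positions of
coalescing particles, for all schedules on $\Gamma$, if and only if
$\Gamma$ is a path or a cycle.
\end{proposition}

\begin{proof}
For a path, the spacetime graph has the crossing property. For a cycle,
its lift is a periodic network with the crossing property. In these cases
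sum Theorem~\ref{thm:main} or Theorem~\ref{thm:circle} over the
unrecorded data, renumbering the particles cyclically for each pattern in
the second case.

Otherwise some site $o$ has three neighbors $a,b,c$. Let $\vec u$ be the
step that moves a particle from $u$ to $o$. Let $\ast$ be the step that
moves a particle from $o$ to $a$ or $b$ with equal probabilities. Compare
the schedules
\[
 (\vec a,\vec b,\vec c,\ast,\ast)
 \qquad\text{and}\qquad
 (\vec a,\vec b,\ast,\vec c,\ast).
\]
In both, a particle starting in $\{o,a,b,c\}$ moves within a fixed tree
and ends uniformly on $\{a,b\}$, and other particles do not move. So the
one-particle data agree. Yet the particles from $o$ and $c$ coalesce with
probability $1$ in the first schedule and $1/2$ in the second.
\end{proof}

\end{document}
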